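\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[\'Etale comparison without properness]{Arithmetic schemes and their analytifications: \'etale comparison without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ithm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
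\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\sHom}{\underline{\Hom}}

\begin{document}

\maketitle

\begin{abstract}
We prove Riemann's existence theorem and Artin's comparison theorem for the Berkovich analytification over $\Z$ of an arbitrary scheme of finite type. Analytification induces an equivalence of constructible derived categories, with no assumption of properness and no condition on the order of the torsion. When this order is invertible, analytification commutes with all higher direct images.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}

\begin{abstract}
Nous d\'emontrons le th\'eor\`eme d'existence de Riemann et le th\'eor\`eme de comparaison d'Artin pour l'analytifi\'e sur $\Z$ d'un sch\'ema de type fini quelconque. L'analytification induit une \'equivalence entre cat\'egories d\'eriv\'ees constructibles, sans hypoth\`ese de propret\'e ni condition sur l'ordre de la torsion. Lorsque cet ordre est inversible, elle commute \`a toutes les images directes sup\'erieures.
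\end{abstract}

\tableofcontents

\newpage

\section*{Introduction}

Two theorems tie the \'etale topology of a complex algebraic variety to its classical topology. Riemann's existence theorem, in the form due to H.~Grauert, R.~Remmert and A.~Grothendieck, says that finite coverings are algebraic (\cite[XII]{SGA1}). M.~Artin's comparison theorem says that analytification preserves the cohomology and the higher direct images of constructible sheaves (\cite[XVI]{SGA4}). Over a non-archimedean field, the first was proved in characteristic zero by W.~L\"utkebohmert (\cite{Lu}), and the second, for torsion prime to the characteristic, by V.~Berkovich (\cite{Bk93}, \cite{Bk95}) and R.~Huber (\cite{Hu}). More recent versions are due to B.~Bhatt and D.~Hansen in rigid geometry (\cite{BH}) and to O.~Benoist over Stein compacta (\cite{Ben}). A scheme $X$ of finite type over $\Z$ also has an analytification $X^\an$, which joins its complex points, its $p$-adic analytifications and its reductions modulo $p$ in one locally compact space. These spaces were defined in \cite{Bk90} and their foundations were laid by J.~Poineau and T.~Lemanissier (\cite{Po10}, \cite{Po13}, \cite{LP}). The theory of \'etale morphisms of D.~Berger (\cite{Bg}) provides them with an \'etale topology. It is then a basic question whether the two comparison theorems hold over $\Z$. A link between global analytic and arithmetic \'etale cohomology was already anticipated, in another framework, by F.~Paugam (\cite{Pa}).
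\medbreak
In this article we answer the question positively for every scheme of finite type over $\Z$, and hence over the ring of integers of any number field. To our knowledge, the question was open. The answer is stronger than over $\CC$ or $\Q_p$: every constructible analytic sheaf is algebraic, even when $X$ is not proper, and wild ramification is no obstacle. The closest results that we know concern coherent sheaves, for which GAGA holds without properness over a trivially valued field (\cite[Theorem~3.5.1]{Bk90}) and over a hybrid field (\cite{Po25}). One should also mention P.~Scholze's motives over Banach rings, which recover \'etale motives over a discrete algebraically closed field (\cite{Sch}).
\medbreak
Section~1 collects the results that we take from the literature. In Section~2 we describe the \'etale site of $X^\an$ and the morphism of topoi $\rho : X^\an_\et \to X_\et$, and we treat proper direct images. This site is the subject of Berger's thesis \cite{BgT}, which we have not been able to consult, and we claim no priority for its general properties. Section~3 uses Poineau's flow $|\cdot| \mapsto |\cdot|^t$ to replace $X^\an$, for affine $X$, by a compact subset. Section~4 prepares a reduction to valuation rings with algebraically closed fraction field, a method familiar from the $h$-topology and the arc-topology (\cite{BM}). For such a ring the compact subset is an interval. In Section~5 we deduce the following result.

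\begin{ithm}[Corollary \ref{cor:ff}]
Let $X$ be a scheme of finite type over $\Z$ and $F$ a torsion abelian sheaf on $X_\et$. For every $q \geq 0$, the map
\[ H^q(X_\et,F) \longrightarrow H^q(X^\an_\et,\rho^*F) \]
is an isomorphism.
\end{ithm}

Section~6 applies the same reduction to coverings.

\begin{ithm}[Corollary \ref{cor:RET}]
Let $X$ be a scheme of finite type over $\Z$. Analytification is an equivalence between the finite \'etale coverings of $X$ and those of $X^\an$.
\end{ithm}

In Section~7 we show that every closed analytic subset of $X^\an$ is algebraic (Theorem~\ref{thm:chow}). A flatness theorem from \cite{Bg} lets us spread an equality of ideals from one fibre to a neighbourhood of it, and the flow carries it further. Calling a sheaf on $X^\an$ constructible when it is finite and locally constant along an analytic stratification, we obtain:

\begin{ithm}[Theorem \ref{thm:gaga}]
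Let $X$ be a scheme of finite type over $\Z$ and $n \geq 1$. The functor
\[ \rho^* : D^b_c(X,\Z/n) \longrightarrow D^b_c(X^\an,\Z/n) \]
is an equivalence of categories.
\end{ithm}

The last section deals with direct images by morphisms that are not proper.

\begin{ithm}[Theorem \ref{thm:relative}]
Let $f : Y \to X$ be a morphism of schemes of finite type over $\Z[1/n]$ and $K \in D^b_c(Y,\Z/n)$. The morphism
\[ \rho^*Rf_*K \longrightarrow Rf^\an_*\rho^*K \]
is an isomorphism.
\end{ithm}

This does not follow formally from the preceding statements, and it fails if $n$ is not invertible (Remark~\ref{rem:sharp}). Inverting $n$ does not remove the $p$-adic fibres for $p \mid n$, and on these fibres base change fails for general $n$-torsion sheaves. Our proof rests on the description of local acyclicity by dualizability, due to Q.~Lu and W.~Zheng (\cite{LZ}) and developed by Hansen and Scholze (\cite{HS}). The idea that analytification transports such duality data is known in settings where six operations are available (see for instance \cite{CHZ}). Here we transport only one triangle identity, which requires nothing beyond proper direct images of algebraic sheaves. Absolute purity for analytifications over $\Z$ follows (Corollary~\ref{cor:purity}).

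\section{Analytic spaces over $\Z$}

This section fixes the notation and states the known results on analytic spaces that we use.
\smallbreak
Schemes are of finite type over $\Z$, except for spectra of fields and local rings and schemes explicitly taken over them. If $X = \Spec A$, the points of $X^\an$ are the multiplicative seminorms on $A$, with the topology of pointwise convergence. This space is Hausdorff and locally compact. In general, a point $x \in X^\an$ consists of a point $\rho(x) \in X$ and an absolute value on $\kappa(\rho(x))$. The completion of this field is denoted by $\cH(x)$.

\begin{prop}[{\cite[Chapitres 4 et 6]{LP}, see also \cite[Lemme~2.13]{Bg}}]\label{prop:an}
Analytification commutes with fibre products and preserves open and closed immersions. Let $f : Y \to X$ be a morphism of schemes. The fibre of $f^\an$ over $x \in X^\an$ is the analytification of the $\cH(x)$-scheme $Y_{\cH(x)}$. If $f$ is proper, then $f^\an$ is a proper map of topological spaces.
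\end{prop}

\begin{df}[see {\cite[\S 1.3]{Po10}}]
For $x \in X^\an$ and $t \in (0,1]$, let $x^t$ be the point defined by the absolute value $|\cdot|_x^t$ on $\kappa(\rho(x))$. The map $(x,t) \mapsto x^t$ is called the \emph{flow}. We write $x^0$ for the point defined by the trivial absolute value on $\kappa(\rho(x))$.
\end{df}

The flow is continuous on $X^\an \times (0,1]$ and commutes with the maps $f^\an$. The fields $\cH(x^t)$ and $\cH(x)$ are equal as topological fields. For fixed $x$, the point $x^t$ tends to $x^0$ as $t \to 0$.

\begin{df}\label{df:core}
For any ring $A$, let $\cM_0(A)$ be the compact space of multiplicative seminorms on $A$ that are bounded by $1$. If $A$ is generated by $a_1,\dots,a_m$ and $r \geq 1$, set
\[ W_r = \{ x \in (\Spec A)^\an \mid \max(|2|_x,|a_1|_x,\dots,|a_m|_x) \leq r \}. \]
\end{df}

Over a trivially valued field, $\cM_0(A)$ is the space $X^\beth$ of \cite{Th}. A seminorm with $|2| \leq 1$ is ultrametric, so $W_1 = \cM_0(A)$. The sets $W_r$ with $r>1$ are compact, they form a basis of neighbourhoods of $W_1$, and their interiors cover $(\Spec A)^\an$. The map $x \mapsto x^t$ sends $W_r$ into $W_{r^t}$.
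\smallbreak
A morphism of analytic spaces over $\Z$ is \emph{\'etale} if its maps on local rings are flat and unramified.

\begin{prop}[{\cite[6.7, 6.10, 7.9, 8.1, 8.3, 8.7--8.9]{Bg}}]\label{prop:etale}
\'Etale morphisms have the following properties.
\begin{itemize}
\item[i)] They are open, and stable under composition and base change. A morphism between two spaces \'etale over a third is \'etale. A section of an \'etale morphism is an open immersion.
\item[ii)] The fibre of an \'etale morphism over a point $x$ is a disjoint union of spectra of finite separable extensions of $\cH(x)$, and its formation commutes with base change.
\item[iii)] If an \'etale morphism sends $v$ to $x$ and $\cH(v) = \cH(x)$, then it is a local isomorphism at $v$.
\item[iv)] The analytification of an \'etale morphism of schemes is \'etale.
\item[v)] A bijective closed immersion induces an equivalence between the categories of \'etale spaces.
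\end{itemize}
\end{prop}

\begin{thm}[{\cite[Th\'eor\`eme~4.3]{Bg}}]\label{thm:flat}
Let $V \to S$ be a morphism of analytic spaces over $\Z$ sending $v$ to $s$. Then $\cO_{V_s,v}$ is flat over $\cO_{V,v}/\mathfrak{m}_s\cO_{V,v}$.
\end{thm}

We also need three results over fields. Over $\CC$, \'etale cohomology of an analytic space means ordinary sheaf cohomology. Over a non-archimedean field, which may be trivially valued, it is that of \cite{Bk93}.

\begin{thm}\label{thm:fields}
Let $k$ be $\CC$ or a complete non-archimedean field, and $Y$ a $k$-scheme of finite type.
\begin{itemize}
\item[i)] \textup{(\cite[Theorem~3.5.1]{Bk90})} If $k$ is trivially valued, analytification is an equivalence between coherent sheaves on $Y$ and on $Y^\an$.
\item[ii)] \textup{(\cite[XVI, 4.1]{SGA4}, \cite[7.1.1, 7.1.4]{Bk93})} If $Y$ is proper and $F$ is a torsion sheaf, then $R\Gamma(Y,F) \cong R\Gamma(Y^\an,F^\an)$.
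\item[iii)] \textup{(Base change and projection formula, \cite[7.7.1, 5.3.9]{Bk93})} Suppose that $k$ is finite, that $\ell$ is a prime invertible in $k$, and that $Y$ is proper. Let $b : Y^\an \to (\Spec k)^\an$ be the structure map and $q_1,q_2$ the projections of $(Y \times_k Y)^\an$. For $G \in D^+(Y^\an,\FF_\ell)$ and $G' \in D^b(Y^\an,\FF_\ell)$, we have
\[ Rq_{2*}(q_1^*G \otimes q_2^*G') \cong b^*Rb_*G \otimes G'. \]
\end{itemize}
\end{thm}

\section{The \'etale site}

The aim of this section is to express the \'etale cohomology of $X^\an$ through Galois cohomology and ordinary sheaf cohomology. We follow the method used over a field in \cite[\S 4.2]{Bk93}.

\begin{df}
The \emph{\'etale site} $X^\an_\et$ is the category of analytic spaces \'etale over $X^\an$, with the jointly surjective families as coverings.
\end{df}

Write $|X^\an|$ for the underlying topological space. By Propositions~\ref{prop:an} and~\ref{prop:etale}, there are morphisms of topoi
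\[ \pi : X^\an_\et \longrightarrow |X^\an|, \qquad \rho : X^\an_\et \longrightarrow X_\et, \]
functorial in $X$. For $x \in X^\an$, choose a separable closure $\cH(x)^s$ of $\cH(x)$, with Galois group $\Gamma_x$. Taking fibres over $x$ defines a morphism $(\Spec \cH(x))_\et \to X^\an_\et$, whose composite with $\rho$ is induced by $\Spec \cH(x) \to X$. The inverse image of a sheaf $G$ is a discrete $\Gamma_x$-set $G_{\bar x}$. These stalk functors form a conservative family, since coverings are the surjective families.
\smallbreak
For a field $L$ with $\cH(x) \subset L \subset \cH(x)^s$, let $\cN(L)$ be the cofiltered category of affine schemes $U$, \'etale over $X$, equipped with an $X$-morphism $\Spec L \to U$. Each such $U$ has a marked point $u \in U^\an$ above $x$, with $\cH(u) \subset L$. If $L = \cH(x)$, then $U^\an \to X^\an$ is a local isomorphism at $u$ by Proposition~\ref{prop:etale}~iii).

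\begin{lem}\label{lem:nbhd}
Let $x \in X^\an$ and let $L$ be as above.
\begin{itemize}
\item[i)] The limit of $\cN(L)$ is the spectrum of a henselian local ring $R_L$. Its residue field $k_L$ embeds in $L$, and this embedding induces an isomorphism of absolute Galois groups. Moreover $L = \cH(x)\,k_L$.
\item[ii)] Let $V \to X^\an$ be \'etale and $v \in V$ a point above $x$ with $\cH(v) = L$. For some $U \in \cN(L)$, the germs $(V,v)$ and $(U^\an,u)$ are isomorphic over $X^\an$, compatibly with the embeddings of the residue fields in $L$.
\end{itemize}
\end{lem}

\begin{proof}
Put $k = \kappa(\rho(x))$ and let $k_L$ be the separable closure of $k$ in $L$. The limit of $\cN(L)$ is the spectrum of the ind-\'etale local extension of $\cO^h_{X,\rho(x)}$ with residue field $k_L$. The map of Galois groups is surjective because $k_L$ is separably closed in $L$. It is injective because $\cH(x)^s = \cH(x)\,k^s$. This equality is clear if $x$ is archimedean or trivially valued, and otherwise follows from Krasner's lemma, since $k$ is dense in $\cH(x)$. Galois theory now gives $L = \cH(x)\,k_L$.
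\smallbreak
In ii) the extension $L$ is finite, so by i) we can choose $U$ with $\cH(u) = L$. Then $V \times_{X^\an} U^\an$ has a point above $(v,u)$ given by the multiplication $L \otimes_{\cH(x)} L \to L$. Both projections are local isomorphisms at this point, by Proposition~\ref{prop:etale}~iii).
\end{proof}

\begin{rem}\label{rem:graph}
By Proposition~\ref{prop:etale}, morphisms $V \to V'$ in $X^\an_\et$ correspond, through their graphs, to the open subsets of $V \times_{X^\an} V'$ whose projection to $V$ is bijective on geometric fibres. This has two consequences.
\begin{itemize}
\item[i)] The functor sending $V$ to its associated sheaf $\widetilde V$ is fully faithful. Indeed, \'etale morphisms are open, so the subsheaves of $\widetilde V \times \widetilde V'$ correspond to the open subsets of $V \times_{X^\an} V'$.
\item[ii)] If $X$ is a scheme over a finite field, our topos is that of \cite{Bk93}. Both are generated by the open subsets of the spaces $U^\an$ with $U$ \'etale over $X$ (Lemma~\ref{lem:nbhd} and \cite[3.4.1]{Bk93}), and these objects have the same morphisms and coverings in the two sites.
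\end{itemize}
\end{rem}

\begin{prop}\label{prop:stalk}
For every abelian sheaf $G$ on $X^\an_\et$ and every $x \in X^\an$, the map $(R^q\pi_*G)_x \to H^q(\Gamma_x,G_{\bar x})$ is an isomorphism.
\end{prop}

\begin{proof}
Let $h^q(L)$ be the colimit of the groups $H^q(V_\et,G)$, where $U$ runs through $\cN(L)$ and $V$ through the open neighbourhoods of $u$ in $U^\an$. We have $h^q(\cH(x)) = (R^q\pi_*G)_x$. For $L = \cH(x)^s$, these $V$ are cofinal among the \'etale neighbourhoods of $\bar x$, by Lemma~\ref{lem:nbhd}~ii). Hence $h^0(\cH(x)^s) = G_{\bar x}$ and $h^q(\cH(x)^s) = 0$ for $q>0$.
\smallbreak
Let $L$ be finite Galois over $\cH(x)$, with group $\Gamma$. By Lemma~\ref{lem:nbhd}~i), $\Spec R_L \to \Spec R_{\cH(x)}$ comes from a $\Gamma$-torsor $U' \to U$ with $U \in \cN(\cH(x))$. The map $U'^\an \to U^\an$ is a $\Gamma$-torsor, it is closed, and $u'$ is its only point above $u$. So the preimages of the neighbourhoods of $u$ form a basis of neighbourhoods of $u'$. They compute $h^q(L)$, because $\cH(u') = L$. The Hochschild--Serre spectral sequences therefore give in the limit
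\[ H^p(\Gamma,h^q(L)) \Longrightarrow h^{p+q}(\cH(x)). \]
This sequence maps to the corresponding one for $\Spec \cH(x)$. We conclude by taking the colimit over $L$.
\end{proof}

\begin{lem}\label{lem:closed}
Let $i : Z \to X$ be a closed immersion with open complement $j$. The functor $i^\an_*$ is exact. The stalk of $i^\an_*G$ at $\bar x$ is $G_{\bar x}$ if $x \in Z^\an$, and $0$ otherwise. For every abelian sheaf $G$ on $X^\an_\et$, the sequence
\[ 0 \longrightarrow j^\an_!j^{\an*}G \longrightarrow G \longrightarrow i^\an_*i^{\an*}G \longrightarrow 0 \]
is exact, and $\rho^*$ commutes with $i_*$ and $j_!$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:nbhd}~ii), stalks can be computed with open subsets of the $U^\an$, for $U \in \cN(\cH(x)^s)$. If $x \in Z^\an$, the schemes $U \times_X Z$ are cofinal in the analogous category for $Z$, and $(U \times_X Z)^\an$ is a closed subspace of $U^\an$. This gives the stalks of $i^\an_*G$. The other assertions are checked on stalks.
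\end{proof}

For an abelian sheaf $F$ on $X_\et$, we set $\cK_X(F) = R\pi_*\rho^*F$. This is a complex of sheaves on $|X^\an|$ whose hypercohomology is $R\Gamma(X^\an_\et,\rho^*F)$. By Proposition~\ref{prop:stalk}, its stalk at $x$ is $R\Gamma(\Spec \cH(x),F)$.

\begin{prop}\label{prop:proper}
Let $f : Y \to X$ be proper and let $K \in D^+(Y_\et)$ have torsion cohomology sheaves. Then $\rho^*Rf_*K \to Rf^\an_*\rho^*K$ is an isomorphism.
\end{prop}

\begin{proof}
We may assume that $K$ is a sheaf $F$. Both sides commute with \'etale localization on $X$. By Lemma~\ref{lem:nbhd}~ii), it suffices to show that the morphism becomes an isomorphism after applying $(R\pi_*-)_x$, whenever $X$ is affine and $k = \cH(x)$ is not $\R$.
\smallbreak
By Proposition~\ref{prop:stalk} and proper base change for schemes, the left side becomes $R\Gamma(Y_k,F)$. By proper base change for locally compact spaces, the right side becomes $R\Gamma(|Y_k^\an|,\cK_Y(F))$. Taking fibres over $x$ sends spaces \'etale over $Y^\an$ to spaces \'etale over $Y_k^\an$ in the classical sense, by Lemma~\ref{lem:nbhd}~ii). We thus get a morphism from the restriction of $\cK_Y(F)$ to the derived direct image of $F^\an$ under $(Y_k^\an)_\et \to |Y_k^\an|$. At each point $y$ it induces the identity of $R\Gamma(\Spec \cH(y),F)$. This follows from Proposition~\ref{prop:stalk} and, when $k \neq \CC$, from \cite[4.2.4]{Bk93}. Our map is therefore the one in Theorem~\ref{thm:fields}~ii).
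\end{proof}

\section{The flow}

We show here that, for an affine scheme, the cohomology of an algebraic sheaf on $X^\an$ is carried by the compact set $W_1$ of Definition~\ref{df:core}.

\begin{lem}\label{lem:flowconst}
Let $F$ be an abelian sheaf on $X_\et$ and $x \in X^\an$. The inverse image of $R^q\pi_*\rho^*F$ under the path $(0,1] \to |X^\an|$, $t \mapsto x^t$, is constant.
\end{lem}

\begin{proof}
All its stalks are identified with $M = H^q(\Spec \cH(x),F)$. We must check that each constant function $t \mapsto m \in M$ is a section. By Lemma~\ref{lem:nbhd}~i), $m$ comes from a class $c \in H^q(U,F)$ with $U \in \cN(\cH(x))$. Fix $t_0$. The map $U^\an \to X^\an$ has a local inverse at $u^{t_0}$, through which $c$ defines a section of $R^q\pi_*\rho^*F$ near $x^{t_0}$. For $t$ close to $t_0$, the local inverse sends $x^t$ to $u^t$. The value of the section at $x^t$ is then the restriction of $c$ to $\Spec \cH(u^t) = \Spec \cH(x)$, which is $m$.
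\end{proof}

\begin{prop}\label{prop:core}
Let $X = \Spec A$ and let $F$ be an abelian sheaf on $X_\et$. The restriction
\[ R\Gamma(X^\an_\et,\rho^*F) \longrightarrow R\Gamma(\cM_0(A),\cK_X(F)) \]
is an isomorphism.
\end{prop}

\begin{proof}
Write $\cK = \cK_X(F)$. Let $W$ be one of the sets $W_r$, let $\tau \in (0,1)$, and let $h : W \times [\tau,1] \to W$ be the flow. By Lemma~\ref{lem:flowconst} and proper base change for the projection to $W$, the restriction
\[ R\Gamma(W \times [\tau,1],h^{-1}\cK) \longrightarrow R\Gamma(W \times \{t\},h^{-1}\cK) \]
is an isomorphism for every $t$. Taking $t=1$ shows that pull-back by $h$ is an isomorphism. Now $h$ maps $W \times \{\tau\}$ homeomorphically onto $W^\tau = \{x^\tau \mid x \in W\}$. Taking $t=\tau$ therefore shows that $R\Gamma(W,\cK) \to R\Gamma(W^\tau,\cK)$ is an isomorphism.
\smallbreak
Given $1<r<r'$, choose $\tau$ with $r'^\tau \leq r$. We have
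\[ W_r^\tau \subset W_{r'}^\tau \subset W_r \subset W_{r'}. \]
Among the three restriction maps, each composite of two consecutive ones is an isomorphism, so all three are. In particular $R\Gamma(W_{r'},\cK) \cong R\Gamma(W_r,\cK)$. Letting $r \to 1$ identifies this complex with $R\Gamma(W_1,\cK)$. Letting $r' \to \infty$ identifies it with $R\Gamma(|X^\an|,\cK)$, since the Mittag-Leffler condition holds (\cite[\S 2.7]{KS}).
\end{proof}

\begin{cor}\label{cor:colim}
The functors $F \mapsto R^q\rho_*\rho^*F$ commute with filtered colimits.
\end{cor}

\begin{proof}
It suffices to prove this for $F \mapsto H^q(X^\an_\et,\rho^*F)$ with $X$ affine. The functors $R^q\pi_*\rho^*$ commute with filtered colimits by Proposition~\ref{prop:stalk}, and so does the cohomology of a compact space. We conclude by Proposition~\ref{prop:core}.
\end{proof}

\section{Valuation rings}

This section contains two lemmas, which will serve both for cohomology and for coverings.

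\begin{df}
A \emph{test ring} is a valuation ring whose fraction field is algebraically closed and of finite transcendence degree over its prime field.
\end{df}

A test ring $V$ has finite rank and all its residue fields are algebraically closed. It is strictly henselian. We have $\cM_0(V) = \varprojlim \cM_0(B)$, where $B$ runs through the finitely generated subrings of $V$. We write $x_B$ for the image of $x \in \cM_0(V)$ in $\cM_0(B) \subset (\Spec B)^\an$.

\begin{lem}\label{lem:interval}
Let $V$ be a test ring. The space $\cM_0(V)$ is a compact interval or a point. For every $x \in \cM_0(V)$, the field $\varinjlim_B \cH(x_B)$ is separably closed.
\end{lem}

\begin{proof}
Let $\mathfrak{p}_0 \subset \dots \subset \mathfrak{p}_d$ be the prime ideals of $V$. A point of $\cM_0(V)$ with kernel $\mathfrak{p}_i$ is an ultrametric absolute value on $\kappa(\mathfrak{p}_i)$ whose valuation ring contains $V/\mathfrak{p}_i$. Either it is trivial, or $i<d$ and its valuation ring is the localization at $\mathfrak{p}_{i+1}$. Those of the second kind are the positive powers $|\cdot|^t$ of one of them. As $t \to 0$ they tend to the trivial absolute value on $\kappa(\mathfrak{p}_i)$, and as $t \to \infty$ to the one on $\kappa(\mathfrak{p}_{i+1})$. Joining these $d$ arcs gives a continuous bijection from a compact interval, or a point, onto $\cM_0(V)$.
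\smallbreak
By Lemma~\ref{lem:nbhd}~i), a finite separable extension of $\cH(x_B)$ is generated by a root of a polynomial with coefficients in $\kappa(\rho(x_B))$. The union of the fields $\kappa(\rho(x_B))$ is a residue field of $V$, so this polynomial splits once $B$ is large enough.
\end{proof}

\begin{lem}\label{lem:hcover}
Let $X = \Spec A$. Suppose given, for each map from $A$ to a test ring $V$, a finitely generated $A$-subalgebra $B_V \subset V$. Then there is a proper surjective morphism $Y \to X$ such that $Y$ is covered by open subschemes, each admitting an $X$-morphism to some $\Spec B_V$.
\end{lem}

\begin{proof}
By treating the reduced irreducible components separately, we may assume that $A$ is a domain. Let $\Omega$ be an algebraic closure of its fraction field. The Riemann--Zariski space of the valuation rings of $\Omega$ containing $A$ is quasi-compact. So there are finitely many of the given algebras, say $B_1,\dots,B_m \subset \Omega$, such that each of these valuation rings contains some $B_i$. Embed $\Spec B_i$ as an open subscheme of a proper $X$-scheme $Y_i$. Let $Y$ be the reduced closure of the image of $\Spec \Omega$ in $Y_1 \times_X \dots \times_X Y_m$. It is proper and surjective over $X$.
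\smallbreak
Let $y \in Y$. Choose a valuation ring $V$ of $\Omega$ dominating $\cO_{Y,y}$ and an index $i$ with $B_i \subset V$. The morphisms $\Spec V \to Y \to Y_i$ and $\Spec V \to \Spec B_i \subset Y_i$ agree at the generic point, hence are equal. Thus $y$ lies in the preimage of $\Spec B_i$.
\end{proof}

\section{Cohomology}

We can now prove the absolute comparison theorem. Here and in Section~8, derived categories are regarded as stable $\infty$-categories, so that cones are functorial.

\begin{thm}\label{thm:descent}
Let $X$ be a scheme and let $K \in D^+(X_\et)$ have torsion cohomology sheaves. Then $K \to R\rho_*\rho^*K$ is an isomorphism.
\end{thm}

\begin{proof}
Let $T_X(K)$ be the cone. Its formation commutes with \'etale localization and, by Proposition~\ref{prop:proper}, with proper direct images. It suffices to show that $T_X(F) = 0$ for every torsion sheaf $F$. Suppose not. Since $T_X(F)$ lies in degrees $\geq -1$, there is a smallest integer $q$ for which the $q$-th cohomology sheaf $t_X(F)$ of $T_X(F)$ is nonzero for some pair $(X,F)$.
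\smallbreak
By minimality, $T_X$ sends torsion complexes in degrees $\geq 0$ to complexes in degrees $\geq q$. It follows that $t_X$ preserves injections. Moreover, if $f : Y \to X$ is proper and surjective, the cone of $F \to Rf_*f^*F$ lies in degrees $\geq 0$, and so
\begin{equation}\label{eq:inj}
t_X(F) \longrightarrow f_*t_Y(f^*F) \quad \text{is injective.}
\end{equation}
By Corollary~\ref{cor:colim}, $t_X$ commutes with filtered colimits, so we may take $F$ constructible. Then $F$ embeds in a finite sum of sheaves $g_*\Z/n$ with $g$ finite (\cite[IX, 2.14]{SGA4}). After changing $X$, we may therefore assume that $F$ is the constant sheaf $\Lambda = \Z/n$, that $X = \Spec A$, and that $t_X(\Lambda)$ has a nonzero global section $c$.
\smallbreak
For any scheme $Y$, put $P(Y) = \Gamma(Y,t_Y(\Lambda))$. By minimality of $q$, this is the $q$-th cohomology group of the cone of $R\Gamma(Y_\et,\Lambda) \to R\Gamma(Y^\an_\et,\Lambda)$. We claim that for every test ring $V$,
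\begin{equation}\label{eq:limzero}
\varinjlim_{B \subset V} P(\Spec B) = 0.
\end{equation}
On the algebraic side, $\varinjlim R\Gamma(\Spec B,\Lambda) = R\Gamma(\Spec V,\Lambda) = \Lambda$. On the analytic side, Proposition~\ref{prop:core} gives spectral sequences, functorial in $B$,
\[ H^a(\cM_0(B),R^b\pi_*\Lambda) \Longrightarrow H^{a+b}((\Spec B)^\an_\et,\Lambda). \]
By continuity of sheaf cohomology on compact spaces (\cite[II.14]{Br}), the colimit of the left side is $H^a(\cM_0(V),G^b)$, where $G^b$ is the colimit of the inverse images of the sheaves $R^b\pi_*\Lambda$. The stalk of $G^b$ at $x$ is $\varinjlim H^b(\Spec \cH(x_B),\Lambda)$. Lemma~\ref{lem:interval} shows that $G^b = 0$ for $b>0$, that $G^0 = \Lambda$, and that $R\Gamma(\cM_0(V),\Lambda) = \Lambda$. This proves \eqref{eq:limzero}.
\smallbreak
For every map from $A$ to a test ring $V$, we can thus choose $B_V$ such that $c$ vanishes in $P(\Spec B_V)$. Let $Y \to X$ be given by Lemma~\ref{lem:hcover}. The image of $c$ in $P(Y)$ vanishes locally on $Y$, hence is zero. By \eqref{eq:inj} we get $c=0$, a contradiction.
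\end{proof}

\begin{cor}\label{cor:ff}
For every torsion sheaf $F$ on $X_\et$, we have $H^q(X_\et,F) \cong H^q(X^\an_\et,\rho^*F)$ for all $q$. The functor $\rho^*$ is fully faithful on torsion sheaves, and on $D^+(X,\Z/n)$ for every $n \geq 1$.
\end{cor}

\begin{proof}
Apply $R\Gamma(X_\et,-)$ to Theorem~\ref{thm:descent}, and use the adjunction between $\rho^*$ and $R\rho_*$.
\end{proof}

We call an object $G$ of $D^+(X^\an,\Z/n)$ \emph{algebraic} if it lies in the essential image of $\rho^*$. Equivalently, $\rho^*R\rho_*G \to G$ is an isomorphism. Algebraic objects are therefore stable under shifts, cones and retracts.

\section{Coverings}

This section is devoted to Riemann's existence theorem. By a \emph{local system} we mean a locally constant sheaf of finite abelian groups.

\begin{thm}\label{thm:locsys}
For every scheme $X$, the functor $\rho^*$ is an equivalence between local systems on $X_\et$ and local systems on $X^\an_\et$.
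\end{thm}

We first treat what happens over a test ring.

\begin{lem}\label{lem:trivial}
Let $X = \Spec A$, let $G$ be a local system on $X^\an_\et$, and let $A \to V$ be a map to a test ring. There is a finitely generated $A$-subalgebra $B \subset V$ such that the inverse image $G_B$ of $G$ on $(\Spec B)^\an_\et$ is constant.
\end{lem}

\begin{proof}
Let $S \subset X^\an$ be the set of points $x$ such that $\Gamma_x$ acts trivially on $G_{\bar x}$. We begin by describing $S$. Let $x \in X^\an$. By Lemma~\ref{lem:nbhd}~i), there are $U \in \cN(\cH(x))$, a local system $F$ on $U_\et$ and an isomorphism of $\Gamma_x$-modules $F_{\bar x} \cong G_{\bar x}$. Apply Proposition~\ref{prop:stalk} in degree $0$ to the local system $\sHom(\rho^*F,G)$ on $U^\an$. It shows that this isomorphism extends to an isomorphism $\rho^*F \cong G$ over an open neighbourhood of $u$.
\smallbreak
If $x \in S$, we may take $F$ constant. Hence $S$ is open, and $G|_S$ is the inverse image under $\pi$ of a local system on the topological space $S$. Applied at each point of a path $t \mapsto x^t$, the same description shows that the isomorphism class of the Galois module at $x^t$ is locally constant in $t$. Hence $x \in S$ if and only if $x^t \in S$.
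\smallbreak
Let $S_B \subset (\Spec B)^\an$ be the analogous set for $G_B$. The compact sets $\cM_0(B) \setminus S_B$ form an inverse system. Its limit is empty by Lemma~\ref{lem:interval}, so one of them is empty. For this $B$, the open set $S_B$ contains some $W_r$ with $r>1$. By the flow it is all of $(\Spec B)^\an$. Thus $G_B = \pi^*E$ for a local system $E$ on $|(\Spec B)^\an|$, and this remains true when $B$ is enlarged.
\smallbreak
The inverse image of $E$ on the interval $\cM_0(V)$ is constant. We apply continuity in degree $0$ to a trivialization and to its inverse. After enlarging $B$, the sheaf $E$ becomes constant on $\cM_0(B)$, and hence on some $W_r$ with $r>1$. For $r' > r$, the inclusion $W_r \subset W_{r'}$ is a homotopy equivalence, with homotopy inverse $x \mapsto x^\tau$ for small $\tau$. The trivialization therefore extends uniquely to each $W_{r'}$, and so to the whole space.
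\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:locsys}]
Full faithfulness is contained in Corollary~\ref{cor:ff}. It makes essential surjectivity a Zariski-local question, so we may assume $X$ affine. Let $G$ be a local system on $X^\an_\et$. By Lemmas~\ref{lem:trivial} and~\ref{lem:hcover}, there is a proper surjective $f : Y \to X$ such that $f^{\an*}G$ is constant Zariski-locally on $Y$. Hence $f^{\an*}G \cong \rho^*F_1$ for a local system $F_1$ on $Y_\et$. Let $g : Y \times_X Y \to X$ be the structure map and $F_2$ the inverse image of $F_1$ under the first projection. Then $g^{\an*}G \cong \rho^*F_2$.
\smallbreak
Consider the descent sequence
\[ 0 \longrightarrow G \longrightarrow f^\an_*f^{\an*}G \longrightarrow g^\an_*g^{\an*}G. \]
Its exactness can be checked locally on $X^\an_\et$, hence for a constant sheaf $M$. In that case Proposition~\ref{prop:proper} identifies it with the inverse image of $0 \to M \to f_*M \to g_*M$, which is exact by proper base change.
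\smallbreak
By Proposition~\ref{prop:proper} again, the last two terms are $\rho^*f_*F_1$ and $\rho^*g_*F_2$. By Corollary~\ref{cor:ff}, the map between them comes from a map $f_*F_1 \to g_*F_2$. Its kernel $F$ is constructible and $G \cong \rho^*F$. Full faithfulness on $Y$ gives $f^*F \cong F_1$. Since $f$ is proper and surjective, every specialization of geometric points of $X$ lifts to $Y$. All specialization maps of $F$ are therefore bijective, and $F$ is locally constant (\cite[IX, 2.11]{SGA4}).
\end{proof}

\begin{df}
A \emph{finite \'etale covering} of $X^\an$ is an \'etale morphism $E \to X^\an$ which is, locally on $X^\an_\et$, a finite disjoint union of copies of the base.
\end{df}

\begin{rem}
Every separated morphism that is finite and \'etale is such a covering. Indeed, these properties are stable under base change (\cite[Chapitre~5]{LP}). After an \'etale base change, all residue extensions above a given point are trivial. The morphism is then a local isomorphism at each of the finitely many points of the fibre. Being closed and separated, it splits over a neighbourhood.
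\end{rem}

\begin{cor}[Riemann's existence theorem]\label{cor:RET}
For every scheme $X$, the functor $Y \mapsto Y^\an$ is an equivalence between the finite \'etale coverings of $X$ and those of $X^\an$.
\end{cor}

\begin{proof}
In either topos, taking $\FF_2$-valued functions is an anti-equivalence from locally constant sheaves of finite sets to locally constant sheaves of finite Boolean algebras. The functor $\rho^*$ commutes with tensor products. By Theorem~\ref{thm:locsys}, it is an equivalence on these sheaves of algebras, and hence on locally constant sheaves of finite sets. So $Y \mapsto \widetilde{Y^\an}$ is an equivalence from finite \'etale coverings of $X$ to locally constant sheaves of finite sets on $X^\an_\et$. It factors through the functor $E \mapsto \widetilde E$ on finite \'etale coverings of $X^\an$, which is fully faithful by Remark~\ref{rem:graph}~i). Both factors are therefore equivalences.
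\end{proof}

In particular, if $X$ is connected then so is $X^\an$, and they have the same \'etale fundamental group.

\section{Constructible sheaves: algebraization}

We now pass from local systems to constructible sheaves. The missing ingredient is a version of Chow's theorem without properness. A \emph{closed analytic subset} of $X^\an$ is the support of $\cO_{X^\an}/\cI$, where $\cI$ is a coherent ideal.

\begin{thm}\label{thm:chow}
Let $X$ be a scheme. Every closed analytic subset $Z$ of $X^\an$ is the preimage under $\rho$ of a closed subset of $X$.
\end{thm}

\begin{proof}
The closed subset must be $\rho(Z)$, so the question is local and we assume $X = \Spec A$. Let $\cI$ be an ideal defining $Z$.
\smallbreak
We first show that $x \in Z$ if and only if $x^t \in Z$, for $t \in (0,1]$. Embed $X$ in an affine space. Near $x^{t_0}$, the set $Z$ is the zero locus in $X^\an$ of finitely many functions $\varphi$, each a uniform limit of rational functions without poles. For $t$ near $t_0$, rational functions satisfy $|\varphi(x^t)| = |\varphi(x^{t_0})|^{t/t_0}$, and hence so do their limits. The set of $t$ with $x^t \in Z$ is thus open and closed in $(0,1]$.
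\smallbreak
Let $o$ and $o_p$ be the points of $(\Spec \Z)^\an$ given by the trivial absolute values on $\Q$ and on $\FF_p$. By Theorem~\ref{thm:fields}~i), the ideals generated by $\cI$ on the fibres of $X^\an$ over $o$ and $o_p$ come from ideals $J_\Q \subset A \otimes \Q$ and $J_p \subset A/pA$. Let $J$ be the preimage of $J_\Q$ in $A$ and put $Y = V(J)$. This scheme is flat over $\Z$.
\smallbreak
The local ring at $o$ is the field $\Q$. By Theorem~\ref{thm:flat}, for $x$ above $o$, the map from $\cO_{X^\an,x}$ to the local ring of the fibre is faithfully flat. The ideals $\cI_x$ and $J\cO_{X^\an,x}$ have the same extension, so they are equal. Both sheaves of ideals are of finite type, so they agree on an open set $\Omega$ containing the fibre over $o$. If $x^0 \in \Omega$, then $x^t \in \Omega$ for small $t$, and the first step gives
\begin{equation}\label{eq:ZY}
x \in Z \iff x \in Y^\an.
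\end{equation}
This applies whenever $\cH(x)$ has characteristic $0$. In every case we have $x^0 \in \cM_0(A)$. The image of $\cM_0(A) \setminus \Omega$ in $(\Spec \Z)^\an$ is compact and does not contain $o$. Since $o_p \to o$ as $p \to \infty$, this image contains $o_p$ only for $p$ in a finite set $\Sigma$. So \eqref{eq:ZY} holds outside the fibres over the points $o_p$, $p \in \Sigma$.
\smallbreak
It follows that $Z$ is the preimage of $Y \cup \bigcup_{p \in \Sigma} V(J_p)$, provided that $Y_{\FF_p} \subset V(J_p)$ as sets. Let $\xi \in Y_{\FF_p}$. By flatness there is a discrete valuation ring $R$ of characteristic $0$ and a morphism $\Spec R \to Y$ sending the closed point to $\xi$. The positive powers $|\cdot|^t$ of an absolute value of $R$ define points of $Y^\an$, and these lie in $Z$ by \eqref{eq:ZY}. As $t \to \infty$, they tend to the trivial absolute value on $\kappa(\xi)$. Since $Z$ is closed, this limit lies in $Z$, which means that $\xi \in V(J_p)$.
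\end{proof}

\begin{df}
A sheaf of $\Z/n$-modules on $X^\an_\et$ is \emph{constructible} if there are closed analytic subsets $X^\an = Z_0 \supset \dots \supset Z_m = \emptyset$ such that its restriction to each $Z_i \setminus Z_{i+1}$ is a local system. We write $D^b_c(X^\an,\Z/n)$ for the category of bounded complexes with constructible cohomology sheaves.
\end{df}

By Proposition~\ref{prop:etale}~v), this condition does not depend on the ideals chosen to define the $Z_i$.

\begin{thm}\label{thm:gaga}
For every scheme $X$ and every $n \geq 1$, the functor
\[ \rho^* : D^b_c(X,\Z/n) \longrightarrow D^b_c(X^\an,\Z/n) \]
is an equivalence.
\end{thm}

\begin{proof}
It is fully faithful by Corollary~\ref{cor:ff}, so its essential image is a triangulated subcategory. Let $G$ be a constructible sheaf on $X^\an_\et$. By Theorem~\ref{thm:chow}, its strata are the analytifications of locally closed subschemes of $X$. By Lemma~\ref{lem:closed}, $G$ is a successive extension of local systems on these strata, extended by zero. These lie in the essential image by Theorem~\ref{thm:locsys} and Lemma~\ref{lem:closed}.
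\end{proof}

\section{Constructible sheaves: direct images}

In this last section we prove the relative form of the comparison theorem.

\begin{thm}\label{thm:relative}
Let $f : Y \to X$ be a morphism of schemes over $\Z[1/n]$ and $K \in D^b_c(Y,\Z/n)$. Then $\rho^*Rf_*K \to Rf^\an_*\rho^*K$ is an isomorphism.
\end{thm}

By d\'evissage it is enough to treat the coefficient field $\Lambda = \FF_\ell$ and schemes over $B = \Spec \Z[1/\ell]$. We work in this setting until the end of the proof. The functors $Rf_*$ then preserve $D^b_c$ (\cite[1.1]{Del}). We say that a pair $(f,K)$ is \emph{good} if the morphism of the theorem is an isomorphism. This is a local condition on the target, and it has the following properties.
\begin{itemize}
\item[(a)] If $f$ is proper, then $(f,K)$ is good.
\item[(b)] If $(g,K)$ is good, then $(f \circ g,K)$ is good if and only if $(f,Rg_*K)$ is good.
\item[(c)] Let $j$ be an open immersion into $X$ and $Q \in D^b_c(X,\Lambda)$. Let $N_j(Q)$ be the fibre of $\rho^*Q \to Rj^\an_*\rho^*j^*Q$. If $N_j(Q)$ is algebraic, then $(j,j^*Q)$ is good.
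\end{itemize}
Property (a) is Proposition~\ref{prop:proper}, and (b) is formal. In (c), the complex $G = Rj^\an_*\rho^*j^*Q$ is algebraic, so $\rho^*R\rho_*G \to G$ is an isomorphism. By Theorem~\ref{thm:descent} we have $R\rho_*G = Rj_*j^*Q$, and this isomorphism is the comparison morphism. We also note that
\begin{equation}\label{eq:adj}
\Hom(N,N_j(Q)) = \Hom(N,\rho^*Q) \quad \text{whenever } j^{\an*}N = 0.
\end{equation}

For a separated morphism $a : X \to S$, we write $D = R\sHom(-,Ra^!\Lambda)$ for relative duality. We abbreviate ``universally locally acyclic over $S$'' to ``ULA''.

\begin{prop}\label{prop:ula}
Let $a : X \to S$ be a separated morphism of $B$-schemes and $P \in D^b_c(X,\Lambda)$.
\begin{itemize}
\item[i)] \textup{(\cite[2.13]{Del})} The complex $P$ is ULA over a dense open subset of $S$.
\item[ii)] \textup{(\cite{LZ}, \cite[Theorem~1.6 and \S 3]{HS})} If $P$ is ULA, then $Q = DP$ is constructible and ULA, and $DQ \cong P$. If moreover $a$ is proper, there is a morphism $\alpha : \Delta_*\Lambda \to p_1^*P \otimes p_2^*Q$ on $X \times_S X$ such that the induced morphism
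\[ Q = Rp_{2*}(p_1^*Q \otimes \Delta_*\Lambda) \longrightarrow Rp_{2*}(p_1^*(Q \otimes P) \otimes p_2^*Q) \]
has a retraction.
\item[iii)] \textup{(\cite[Theorem~1.7 and Proposition~1.8]{HS})} Let $\Spec V \to S$ be a morphism, where $V$ is a valuation ring with algebraically closed fraction field. Every bounded constructible complex on the generic fibre of $X_V$ extends to a constructible complex on $X_V$ that is ULA over $V$. If $\Spec V$ is a cofiltered limit of affine $S$-schemes $S_i$, this extension comes from a constructible complex on some $X_{S_i}$ that is ULA over $S_i$.
\end{itemize}
\end{prop}

In ii), $\Delta$ is the diagonal and $\alpha$ is the coevaluation. The target of the displayed morphism is $a^*Ra_*(Q \otimes P) \otimes Q$. The retraction is induced by the evaluation $Ra_*(Q \otimes P) \to \Lambda$, and the assertion is one of the triangle identities.

\begin{lem}\label{lem:kernel}
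In the situation of Proposition~\ref{prop:ula}~ii), with $a$ proper, set for $N \in D^+(X^\an,\Lambda)$
\[ \Phi(N) = Rp^\an_{2*}\big(p_1^{\an*}(N \otimes \rho^*P) \otimes p_2^{\an*}\rho^*Q\big). \]
Then every morphism $\varphi : N \to \rho^*Q$ factors through $\Phi(N)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:closed}, we have $p_1^{\an*}N \otimes \rho^*\Delta_*\Lambda \cong \Delta^\an_*N$. So $\rho^*\alpha$ induces a morphism $\eta_N : N \to \Phi(N)$, natural in $N$. By Proposition~\ref{prop:proper} applied to $p_2$, the morphism $\eta_{\rho^*Q}$ is the inverse image of the one in Proposition~\ref{prop:ula}~ii). It therefore has a retraction $\sigma$, and
\[ \varphi = \sigma \circ \eta_{\rho^*Q} \circ \varphi = \sigma \circ \Phi(\varphi) \circ \eta_N. \qedhere \]
\end{proof}

\begin{lem}\label{lem:generic}
Let $S$ be $B$ or $\Spec \FF_p$ with $p \neq \ell$. Let $X$ be a proper $S$-scheme, $j : U \to X$ an open immersion and $K \in D^b_c(U,\Lambda)$. Then $(j,K)$ is good over a dense open subset of $S$.
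\end{lem}

\begin{proof}
By Proposition~\ref{prop:ula}~i), we can shrink $S$ so that $K$, and then $P = j_!DK$, are ULA. We have $Q = DP \cong Rj_*DDK \cong Rj_*K$. Put $N = N_j(Q)$. It vanishes on $U^\an$, while $\rho^*P$ vanishes outside $U^\an$. Hence $N \otimes \rho^*P = 0$ and $\Phi(N) = 0$. By Lemma~\ref{lem:kernel}, the canonical morphism $N \to \rho^*Q$ is zero. By \eqref{eq:adj}, so is the identity of $N$. We conclude by (c).
\end{proof}

The next lemma handles the finitely many primes that were discarded.

\begin{lem}\label{lem:vertical}
Let $X$ be a $B$-scheme, $B' \subset B$ a dense open subset and $v : X_{B'} \to X$ the inclusion. Then $(v,K)$ is good for every $K \in D^b_c(X_{B'},\Lambda)$.
\end{lem}

\begin{proof}
We begin with a special case over a number ring. Let $L$ be a number field, $S$ an open subscheme of $\Spec \cO_L[1/\ell]$ and $s \in S$ a closed point. Let $Y$ be a proper $S$-scheme, $\iota : Y_s \to Y$ the inclusion of the fibre, and $w$ its open complement. We claim that $(w,w^*Q)$ is good if $Q$ is ULA over $S$.
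\smallbreak
Put $P = DQ$ and $N = N_w(Q)$. By Lemma~\ref{lem:closed} we can write $N = \iota^\an_*N_0$. The preimage of $Y_s$ under either projection of $Y \times_S Y$ is $Y_s \times_{\kappa(s)} Y_s$. With the notation of Theorem~\ref{thm:fields}~iii), which applies to $Y_s$ by Remark~\ref{rem:graph}~ii), we get
\begin{align*}
\Phi(N) &\cong \iota^\an_* Rq_{2*}\big(q_1^*(N_0 \otimes \rho^*\iota^*P) \otimes q_2^*\rho^*\iota^*Q\big) \\
&\cong \iota^\an_*\big(b^*M \otimes \rho^*\iota^*Q\big), \qquad \text{where } M = Rb_*(N_0 \otimes \rho^*\iota^*P).
\end{align*}
The scheme $\Spec \kappa(s)$ and its analytification have the same \'etale topos. So $M$ is algebraic, and hence so is $\Phi(N)$. By Lemma~\ref{lem:kernel}, the canonical morphism $N \to \rho^*Q$ factors through $\Phi(N)$. Since $w^{\an*}\Phi(N) = 0$, formula \eqref{eq:adj} lifts $\Phi(N) \to \rho^*Q$ to a morphism $\Phi(N) \to N$, and shows that the composite $N \to \Phi(N) \to N$ is the identity. Thus $N$ is a retract of an algebraic complex, and (c) proves the claim.
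\smallbreak
We turn to the lemma. It is local on $X$, so we may assume that $X$ is affine and that $B \setminus B'$ is a single prime $p$. Replacing $X$ by a projective closure and extending $K$ by zero, we may instead assume that $X$ is proper over $B$. Let $C(K)$ be the cone of the comparison morphism for $(v,K)$. It is supported on $(X_{\FF_p})^\an$. Its vanishing depends only on the restriction of $K$ to $X_\Q$, because an isomorphism over $\Q$ spreads out over a punctured neighbourhood of $p$ in $B$. The same remark holds at each prime of a number ring.
\smallbreak
Let $F$ be a constructible sheaf on $X_{B'}$. Apply Proposition~\ref{prop:ula}~iii) to the localization of the ring of all algebraic integers at a prime above $p$. We obtain a finite Galois extension $L$ of $\Q$, a prime $s$ of $\cO_L$ above $p$, an open neighbourhood $S$ of $s$, and a ULA complex on $X_S$ whose generic fibre is $F_L$. Let $g : X' = X \otimes \cO_L \to X$ be the projection and $v' : X'_{B'} \to X'$ the inclusion. We also write $g$ for its restriction over $B'$. By the claim and the preceding remark, the comparison morphism for $(v',g^*F)$ is an isomorphism along $(X'_s)^\an$. The group $\Gal(L/\Q)$ preserves $g^*F$ and permutes the primes above $p$ transitively. Hence $(v',g^*F)$ is good. By (a) and (b), so is $(v,g_*g^*F)$.
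\smallbreak
The map $F \to g_*g^*F$ is injective, with constructible cokernel $F'$. Therefore $C(F) \cong C(F')[-1]$. For every sheaf, $C$ lies in degrees $\geq -1$. Repeating the argument with $F'$, and so on, shows that $C(F)$ lies in degrees $\geq m$ for every $m$. So $C(F) = 0$, and $C(K) = 0$ by d\'evissage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
We may assume that $X$ is affine and, by Mayer--Vietoris, that $Y$ is affine. Then $f$ is an open immersion followed by a proper morphism. By (a) and (b), it suffices to treat an open immersion $j : U \to X$. After localizing on $X$ and taking a projective closure, we may assume that $X$ is proper over $B$.
\smallbreak
By Lemma~\ref{lem:generic}, there is a dense open subset $B' \subset B$ over which the restriction $(j',K')$ of $(j,K)$ is good. Let $v : X_{B'} \to X$ and $v_U : U_{B'} \to U$ be the inclusions. Consider the triangle
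\[ K_1 \longrightarrow K \longrightarrow Rv_{U*}K' \]
in $D^b_c(U,\Lambda)$. The complex $K_1$ is a finite sum of direct images from closed fibres $U_{\FF_p}$. By Lemma~\ref{lem:generic} over $\FF_p$, together with (a) and (b), the pair $(j,K_1)$ is good.
\smallbreak
By Lemma~\ref{lem:vertical}, the pair $(v,Rj'_*K')$ is good. By (b), so is $(v \circ j',K') = (j \circ v_U,K')$. The pair $(v_U,K')$ is also good by Lemma~\ref{lem:vertical}, so (b) shows that $(j,Rv_{U*}K')$ is good. The triangle now gives the result for $(j,K)$.
\end{proof}

\begin{cor}\label{cor:purity}
Let $X$ be a scheme over $\Z[1/n]$.
\begin{itemize}
\item[i)] For every morphism of schemes $f : Y \to X$, the functor $Rf^\an_*$ sends $D^b_c(Y^\an,\Z/n)$ to $D^b_c(X^\an,\Z/n)$.
\item[ii)] For $K,K' \in D^b_c(X,\Z/n)$, we have
\[ \rho^*R\sHom(K,K') \cong R\sHom(\rho^*K,\rho^*K'). \]
\item[iii)] For a closed immersion $i : Z \to X$ and $K \in D^b_c(X,\Z/n)$, we have $\rho^*Ri^!K \cong Ri^{\an!}\rho^*K$. If $X$ and $Z$ are regular and $Z$ has pure codimension $c$, then
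\[ Ri^{\an!}\,\Z/n \cong \Z/n(-c)[-2c]. \]
\end{itemize}
\end{cor}

\begin{proof}
Assertion i) follows from Theorems~\ref{thm:gaga} and~\ref{thm:relative}. If $K = e_!\Z/n$ with $e$ \'etale, assertion ii) is Theorem~\ref{thm:relative} for the pair $(e,e^*K')$. The general case follows, since every constructible sheaf has a left resolution by such sheaves. The first part of iii) is Theorem~\ref{thm:relative} for the open complement of $Z$. The second then follows from Gabber's absolute purity theorem (\cite{Fu}).
\end{proof}

\begin{rem}\label{rem:sharp}
The integer $n$ must be invertible in Theorem~\ref{thm:relative}. Let $X = \Spec \FF_p[S,T]$, let $j$ be the inclusion of $\{T \neq 0\}$, and let $x$ be the point with $T=0$ and $|S|=1/2$. The series
\[ h = \sum_{m \geq 1,\ p \nmid m} S^{m^2}T^{-m} \]
converges where $|S|<1$ and $T \neq 0$. The covering $z^p - z = h$ defines a class in $(R^1j^\an_*\Z/p)_{\bar x}$. Suppose that it comes from $\rho^*R^1j_*\Z/p$, and restrict to the fibre of the coordinate $S$ through $x$. On a punctured disc over a finite extension of $\FF_p(\!(S)\!)$, we get $h - g = z^p - z$, where $g$ is meromorphic at $0$ and $z = \sum z_mT^{-m}$ is analytic. Fix $m$ prime to $p$ and larger than the order of the pole of $g$. Comparing coefficients gives $z_{mp^e} = (-S^{m^2})^{p^e}$ for all $e \geq 0$. So $z$ diverges for small $|T|$, a contradiction.
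\end{rem}

\end{document}
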